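\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Conclusion}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}

\begin{document}
\title{Chronology Protection for Rotating Bodies in Asymptotically Flat
  Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that the gravitational field of a finite axisymmetric body in
  steady, purely azimuthal rotation contains no closed timelike curve,
  and that it is in fact globally hyperbolic. This gives a negative
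  answer to the question, raised by Tipler in 1974, whether a finite
  rotating cylinder is a time machine. The only hypothesis on the matter
  is the null energy condition. Ergoregions, thin shells and any number
  of black holes are allowed. The proof rests on a maximum principle for
  the angles through which the light cones are tilted. For regular
  stationary fields without axial symmetry we show that chronology
  cannot be lost along a continuous family of equilibria. The results
  complement the theorems of Tipler \cite{Ti76} and Hawking \cite{Ha},
  which presuppose a partial Cauchy surface, and those of Menotti and
  Seminara \cite{MS} for the simpler case of three spacetime dimensions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Our subject is the causal structure of the stationary gravitational
field of an isolated rotating system, such as a star, a ring, a cylinder
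of finite length, or a black hole surrounded by matter.

The metric $g$ has signature $(-,+,+,+)$ and satisfies the Einstein
equations
\begin{equation}
  \label{eq:einstein}
  R_{\alpha\beta}-\frac12 R\,g_{\alpha\beta}=8\pi T_{\alpha\beta}.
\end{equation}
We do not fix a matter model. We require only the null energy condition,
which by (\ref{eq:einstein}) reads
\begin{equation}
  \label{eq:nec}
  \Ric(k,k)\geq 0\qquad\text{for every null vector } k.
\end{equation}
For a perfect fluid with energy density $\epsilon$ and pressure $p$ it
says that $\epsilon+p\geq0$. It also holds for collisionless matter, for
electromagnetic fields and for minimally coupled scalar fields.

Let $(\rho,\phi,z)$ be cylindrical coordinates. The field of a steadily
rotating body is invariant under translations of $t$, under rotations in
$\phi$, and under the simultaneous reversal $(t,\phi)\mapsto(-t,-\phi)$
of time and of the sense of rotation. Such a metric is called
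\emph{circular}. It has the form
\begin{equation}
  \label{eq:metric}
  g=G_{00}\,dt^2+2G_{01}\,dt\,d\phi+X\,d\phi^2+q ,
\end{equation}
where the coefficients depend on $(\rho,z)$ and $q$ is a metric in these
two variables. For a perfect fluid which moves along the orbits of the
two symmetries, the form (\ref{eq:metric}) is a consequence of the field
equations, as was shown by Kundt and Tr\"umper \cite{KT} and Carter
\cite{Ca69}. Wherever
\begin{equation}
  \label{eq:ctc}
  X<0 ,
\end{equation}
the circles around the axis are closed timelike curves.

Let us recall what is known about (\ref{eq:ctc}). It occurs in van
Stockum's infinite dust cylinder \cite{vS}, in G\"odel's universe
\cite{Go}, and near the ring singularity of the Kerr metric \cite{Ca68}.
Each of these spacetimes has either an infinite source or a singularity.
Tipler \cite{Ti74} analyzed the exterior of van Stockum's cylinder and
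suggested that a rapidly rotating cylinder of finite length would
violate causality as well; see also the survey \cite{Th}. The opposite
inequality $X>0$ is customarily taken as a hypothesis. It is the
causality assumption in Carter's treatment of black hole uniqueness
\cite{Ca73}, and modern versions of that theory assume that the exterior
region is globally hyperbolic \cite{CC}.

Tipler \cite{Ti76}, \cite{Ti77} and Hawking \cite{Ha} proved that closed
timelike curves cannot be \emph{created} in a bounded region without
singularities or negative energy. Kriele \cite{Kr} treated chronology
violating sets with compact closure. For the present problem these
results have two limitations: 1.~The theorems on creation start from a
partial Cauchy surface; 2.~Kriele's theorem needs the violation to be
confined in time as well as in space. In a stationary spacetime,
however, a closed timelike curve can be opened into a timelike curve
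which returns to an earlier value of $t$, and this can be repeated. Thus
every event which communicates with infinity lies on a closed timelike
curve, and neither hypothesis is available. Moreover, Nardmann \cite{Na}
observed that the energy conditions become very flexible once causality
is abandoned. His construction shows that they do not, on their own,
exclude a stationary time machine (Remark \ref{rem:example}). In three
spacetime dimensions, where the equations for (\ref{eq:metric}) are
ordinary differential equations, closed timelike curves were excluded
under energy and boundary conditions by Menotti and Seminara \cite{MS}
and by Raeymaekers \cite{Ra}.

We shall prove that a circular asymptotically flat spacetime which
satisfies (\ref{eq:nec}) is globally hyperbolic. Our starting point is
that $X$ is not the convenient unknown. Let $\theta_-<\theta_+$ be the
angles which the two null directions of the $(t,\phi)$ plane make with
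$\partial_t$, and let $k_\pm=\cos\theta_\pm\,\partial_t
+\sin\theta_\pm\,\partial_\phi$. If $G$ is the $(t,\phi)$ block of
(\ref{eq:metric}) and $W=\sqrt{-\det G}$, then
\begin{equation}
  \label{eq:key}
  \pm\dv\left(W\nabla\theta_\pm\right)
  =\Ric(k_\pm,k_\pm)+(\tr G)\,|\nabla\theta_\pm|^2 .
\end{equation}
Hence the light cones cannot be tilted further inside a region than they
are on its boundary. The functions $\tan\theta_\pm$ are the familiar
potentials for circular photon orbits. Cunha, Berti and Herdeiro
\cite{CBH} related their second derivatives at a light ring to the null
energy condition, under the assumption that $X>0$. One of these
potentials has a pole exactly where causality fails. The angles
themselves, regarded as real valued functions, remain regular however
often the cones turn over. This is what allows us to derive $X>0$
instead of assuming it.

The plan is the following. In Section \ref{sec:equations} we reduce the
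relevant Einstein equations to (\ref{eq:key}). This is done for
Lipschitz metrics, in order to include bodies with a sharp surface and
thin shells. Section \ref{sec:results} contains the definitions and the
statements of our results. Those which concern rotating systems are
proved in Section \ref{sec:rotating}.

In Section \ref{sec:general} we drop the axial symmetry. We prove that a
regular stationary field without closed timelike curves is globally
hyperbolic, and that it cannot acquire such curves through a continuous
sequence of equilibria. Here we combine the imprisoned null lines of
Kriele \cite{Kr} and Minguzzi \cite{Mi08}, \cite{Mi09} with Galloway's
null splitting theorem \cite{Ga}. The facts from causality theory which
we need are collected in the Appendix.

\section{The Field Equations of a Circular Spacetime}
\label{sec:equations}

In this section we derive (\ref{eq:key}) and explain its meaning for
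metrics of low regularity.

\subsection{The reduced Einstein equations}

\begin{defn}[Circular metrics]
  \label{def:circular}
  Let $Q$ be a surface diffeomorphic to $\R^2$. A circular metric over
  $Q$ is a metric on $\R\times S^1\times Q$ of the form
  \begin{equation*}
    g=\sum_{A,B=0}^1G_{AB}\,dx^Adx^B+q,\qquad x^0=t,\quad x^1=\phi .
  \end{equation*}
  Here $q$ is a Riemannian metric on $Q$, $G$ is a symmetric matrix
  function on $Q$ with $\det G<0$, and both are locally Lipschitz. We
  put $X=G_{11}$ and $W=\sqrt{-\det G}$.
\end{defn}

No sign is imposed on $G_{00}$ or on $X$. The symbols $\nabla$, $\dv$,
$|\cdot|$ and $d\mu$ in this section refer to $q$.

Suppose first that $g$ is smooth. A Killing field $K$ satisfies
$R^\alpha{}_\beta K^\beta=-D_\mu D^\mu K^\alpha$, where $D$ is the
connection of $g$. Since $D^\mu K^\alpha$ is antisymmetric, the right
hand side equals
$-|\det g|^{-1/2}\partial_\mu(|\det g|^{1/2}D^\mu K^\alpha)$. For
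$K=\partial_B$ and a direction $i$ tangent to $Q$ we have
$D_iK^A=\frac12(G^{-1}\partial_iG)^A{}_B$. Therefore
\begin{equation}
  \label{eq:ricci}
  \left(R^A{}_B\right)=-\frac{1}{2W}\dv J,\qquad J=W\,G^{-1}\nabla G .
\end{equation}

For a Lipschitz metric $J$ is locally bounded. We then read $\dv J$ as
the functional $\varphi\mapsto-\int\langle J,\nabla\varphi\rangle\,d\mu$
on Lipschitz functions with compact support. Such a functional can be
multiplied by locally Lipschitz functions, and the product rule holds.
So (\ref{eq:ricci}) defines $\Ric(k,k)$ for every locally Lipschitz
field $k=k^A\partial_A$. This is the usual distributional curvature
\cite{GT}.

\subsection{The tilt of the light cones}

We write $k(\theta)=(\cos\theta,\sin\theta)^T$ and
$n(\theta)=(-\sin\theta,\cos\theta)^T$, and identify these columns with
combinations of $\partial_t$ and $\partial_\phi$. Put $a=\frac12\tr G$
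and $b=\sqrt{a^2+W^2}$. The complex function
$\frac12(G_{11}-G_{00})-iG_{01}$ has modulus $b>0$. Since $Q$ is simply
connected, it can be written as $be^{2i\vartheta}$ with a locally
Lipschitz function $\vartheta:Q\to\R$. This function is unique up to a
constant in $\pi\mathbb{Z}$, and
\begin{equation*}
  k(\theta)^TG\,k(\theta)=a-b\cos 2(\theta-\vartheta).
\end{equation*}

\begin{defn}[The tilt angles]
  \label{def:tilt}
  We set
  \begin{equation*}
    \theta_\pm=\vartheta\pm\frac12\arccos\frac ab,\qquad
    k_\pm=k(\theta_\pm).
  \end{equation*}
  A circular metric satisfies condition {\rm (N)} on an open subset of
  $Q$ if $\Ric(k_+,k_+)$ and $\Ric(k_-,k_-)$ are nonnegative on all
  nonnegative Lipschitz functions with compact support in that set.
\end{defn}

Since $|a|<b$, the functions $\theta_\pm$ are locally Lipschitz and
$0<\theta_+-\theta_-<\pi$. The vectors $k_\pm$ are null, and $k(\theta)$
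is causal exactly when $\theta\in[\theta_-,\theta_+]+\pi\mathbb{Z}$.
Because $\partial_\phi=k(\pi/2)$, we obtain
\begin{equation}
  \label{eq:criterion}
  X>0\quad\Longleftrightarrow\quad
  [\theta_-,\theta_+]\cap\left(\frac\pi2+\pi\mathbb{Z}\right)=\emptyset .
\end{equation}

\begin{rem}
  Condition (N) is (\ref{eq:nec}) for two null directions only. On a
  thin shell it requires that the surface stress tensor be nonnegative
  on $k_\pm$, which are tangent to the shell. It is not affected by a
  cosmological constant.
\end{rem}

\begin{lem}[The equations for the tilt]
  \label{lem:key}
  Every circular metric satisfies (\ref{eq:key}).
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:key})]
  Fix a sign $\sigma=\pm1$, and write $\theta=\theta_\sigma$,
  $k=k(\theta)$, $n=n(\theta)$ and $Y=\tr G$. The basis $(k,n)$ is
  orthonormal in the Euclidean sense and $k^TGk=0$. Hence $n^TGn=Y$ and
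  $(n^TGk)^2=W^2$. The number $2n^TGk$ is the derivative of
  $k(\theta)^TGk(\theta)$ with respect to $\theta$, which is positive at
  $\theta_+$ and negative at $\theta_-$. Thus
  \begin{equation}
    \label{eq:frame}
    Gk=\sigma Wn,\qquad Gn=\sigma Wk+Yn ,
  \end{equation}
  and consequently
  \begin{equation}
    \label{eq:inverse}
    WG^{-1}n=\sigma k,\qquad WG^{-1}k=\sigma n-\frac YW\,k .
  \end{equation}
  We have $\nabla k=n\nabla\theta$ and $\nabla n=-k\nabla\theta$.
  Differentiation of $k^TGk=0$ gives
  $k^T(\nabla G)k=-2\sigma W\nabla\theta$ almost everywhere. Together
  with (\ref{eq:inverse}) and the symmetry of $G$ this yields
  \begin{align*}
    n^TJk&=\sigma\,k^T(\nabla G)k=-2W\nabla\theta,\\
    n^TJn-k^TJk&=\frac YW\,k^T(\nabla G)k=-2\sigma Y\nabla\theta .
  \end{align*}
  Finally, by (\ref{eq:ricci}), (\ref{eq:frame}) and the product rule,
  \begin{align*}
    \Ric(k,k)&=-\frac\sigma2\,n^T(\dv J)k
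    =-\frac\sigma2\left\{\dv\left(n^TJk\right)
      -\left\langle n^TJn-k^TJk,\nabla\theta\right\rangle\right\}\\
    &=\sigma\dv(W\nabla\theta)-Y|\nabla\theta|^2 . \qedhere
  \end{align*}
\end{proof}

For a constant $\kappa>0$ put $v_\pm=e^{\pm\kappa\theta_\pm}$. Then
(\ref{eq:key}) gives
\begin{equation*}
  \dv(W\nabla v_\pm)=\kappa v_\pm\left\{\Ric(k_\pm,k_\pm)
    +(\tr G+\kappa W)|\nabla\theta_\pm|^2\right\},
\end{equation*}
and we arrive at the following statement.

\begin{con}[The energy condition as an elliptic inequality]
  \label{con:sub}
  Let $D\subset Q$ be compact, let {\rm (N)} hold in its interior, and
  let $\kappa>\max_D|\tr G|/W$. Then $\dv(W\nabla v_\pm)\geq0$ in the
  interior of $D$, whatever the sign of $X$.
\end{con}

\section{Isolated Systems and the Principal Results}
\label{sec:results}

We consider two classes of spacetimes. From now on $x$ is a point of
$\R^3$, $|\cdot|$ is the Euclidean norm unless a metric is indicated,
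and $\eta_{\alpha\beta}$ is the Minkowski metric.

\begin{defn}[Isolated rotating systems]
  \label{def:system}
  Let $B_1,\dots,B_m$, $m\geq0$, be disjoint closed balls centered on
  the $z$ axis, and put $\Sigma=\R^3\setminus\bigcup B_j$. An isolated
  rotating system is a Lorentzian metric $g$ on $\R\times\Sigma$, with
  locally Lipschitz Cartesian components, such that:
  \begin{enumerate}
  \item[{\rm(H1)}] $g$ is invariant under the translations of $t$, the
    rotations about the $z$ axis and the map
    $(t,\phi)\mapsto(-t,-\phi)$;
  \item[{\rm(H2)}] $g_{\alpha\beta}\to\eta_{\alpha\beta}$ as
    $|x|\to\infty$;
  \item[{\rm(H3)}] each $\partial B_j$ is a Killing horizon. That is,
    let $r$ be the Euclidean distance from $B_j$. After adding to $t$
    and to $\phi$ suitable smooth axisymmetric functions on a collar
    $\{0<r<r_0\}$, the metric extends to $r=0$ as a Lorentzian metric
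    with Lipschitz Cartesian components. For this extension $\{r=0\}$ is
    a null hypersurface with normal
    $\partial_t+\Omega_j\partial_\phi$, where $\Omega_j\in\R$.
  \end{enumerate}
\end{defn}

For $m=0$ condition (H3) is void, and $g$ is the field of a collection
of bodies of any axisymmetric shape. For the Kerr metric, including the
extreme one, the change of variables in (H3) is the passage from
Boyer--Lindquist to ingoing coordinates. No rate of decay is required in
(H2), and the hypersurfaces of constant $t$ are not assumed to be
spacelike.

Let $Q$ be the part of the half plane $\{\rho>0\}$ which lies outside
the balls. It is diffeomorphic to $\R^2$. By (H1) the metric has the
form (\ref{eq:metric}) off the axis. Both blocks are nondegenerate,
since $g$ is. As $Q$ is connected, they have everywhere the signatures
which they have at infinity. Thus $g$ is a circular metric over $Q$.

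\begin{defn}[Regular stationary fields]
  \label{def:class}
  The class $\mathcal S$ consists of the smooth Lorentzian metrics on
  $\R\times\R^3$ which do not depend on $t$, satisfy (\ref{eq:nec}) and
  {\rm (H2)}, and have neither singularities nor horizons in the
  following sense:
  \begin{enumerate}
  \item[{\rm(S1)}] all null geodesics are complete;
  \item[{\rm(S2)}] from every point, both a future directed and a past
    directed timelike curve reach arbitrarily large values of $|x|$.
  \end{enumerate}
  We give $\mathcal S$ the topology of uniform convergence of the
  components $g_{\alpha\beta}$.
\end{defn}

Ergoregions are allowed here as well. If $\partial_t$ is timelike
everywhere, then (S1) and (S2) are automatic. Indeed, the conserved
energy bounds the velocity of a null geodesic, and every curve along
which $x$ varies slowly enough is timelike.

\subsection{The principal results}

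\subsubsection{Closed causal circles cannot be confined}

The first result is local and involves no asymptotic condition. Where
$X>0$, let $\Omega_\pm=\tan\theta_\pm=(-G_{01}\pm W)/X$ denote the
angular velocities of light.

\begin{thm}[Maximum principle for the light cones]
  \label{thm:local}
  Let $g$ be a circular metric over $Q$.
  \begin{itemize}
  \item[{\rm(i)}] Let $D\subset Q$ be an embedded closed disc. If
    {\rm (N)} holds in the interior of $D$ and $X>0$ on $\partial D$,
    then $X>0$ on $D$. Moreover, on $D$
    \begin{equation}
      \label{eq:omega}
      \min_{\partial D}\Omega_-\leq\Omega_-<\Omega_+\leq
      \max_{\partial D}\Omega_+ .
    \end{equation}
  \item[{\rm(ii)}] If {\rm (N)} holds on $Q$, then the set
    $\{X\leq0\}$ has no compact connected component.
  \end{itemize}
\end{thm}

Part (ii) accounts for the examples mentioned in the Introduction. The
closed timelike circles extend to infinity in the solutions of van
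Stockum and G\"odel, and to the singularity in the solution of Kerr.

\subsubsection{Rotating bodies and black holes}

\begin{thm}[Chronology protection for rotating systems]
  \label{thm:main}
  Let $g$ be an isolated rotating system which satisfies {\rm (N)}. Then
  $X>0$ off the axis, $dt$ is timelike everywhere, and every
  inextendible causal curve in $\R\times\Sigma$ meets each hypersurface
  of constant $t$ exactly once. In particular the spacetime is globally
  hyperbolic and contains no closed causal curve.
\end{thm}

\begin{rem}
  So a cylinder of finite length in steady rotation is not a time
  machine, whatever its length, its composition and its law of rotation,
  as long as its field is nonsingular and (\ref{eq:nec}) holds. No part
  of the solutions of van Stockum or G\"odel which contains a closed
  timelike curve can be completed to an isolated rotating system without
  violating (\ref{eq:nec}). For the black holes of Definition
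  \ref{def:system}, the assumptions $X>0$ and global hyperbolicity of
  the exterior are redundant.
\end{rem}

\subsubsection{Stationary fields without axial symmetry}

\begin{thm}[Chronology protection along sequences of equilibria]
  \label{thm:general}
  \quad
  \begin{itemize}
  \item[{\rm(i)}] If $g\in\mathcal S$ has no closed timelike curve, then
    it is globally hyperbolic.
  \item[{\rm(ii)}] The globally hyperbolic metrics form an open and
    closed subset of $\mathcal S$.
  \end{itemize}
  In particular, every metric which can be joined within $\mathcal S$ to
  the Minkowski metric, or to any metric satisfying {\rm (H1)}, is
  globally hyperbolic.
\end{thm}

Thus a body of arbitrary shape cannot be turned into a time machine by
spinning it up, or by stirring it, through regular stationary states.
The class $\mathcal S$ does have other components (Remark
\ref{rem:example}). We do not decide whether they contain solutions for
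a perfect fluid with meridional circulation.

\section{Causality of Rotating Systems}
\label{sec:rotating}

\subsection{The maximum principle}

\begin{proof}[Proof (of Theorem \ref{thm:local})]
  (i) By (\ref{eq:criterion}), at each point of $\partial D$ the
  interval $[\theta_-,\theta_+]$ lies in
  $(-\frac\pi2,\frac\pi2)+l\pi$ for some integer $l$. This integer is
  locally constant, and $\partial D$ is connected. After subtracting
  $l\pi$ from $\vartheta$ we may therefore assume that
  \begin{equation}
    \label{eq:boundary}
    -\frac\pi2<\min_{\partial D}\theta_-,\qquad
    \max_{\partial D}\theta_+<\frac\pi2 .
  \end{equation}
  Let $v$ be one of the functions $v_\pm$ of Conclusion \ref{con:sub},
  and let $\lambda>\max_{\partial D}v$. On $D$ the function
  $\varphi=\max(v-\lambda,0)$ is Lipschitz and nonnegative, and its
  support is a compact subset of the interior. Hence
  \begin{equation*}
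    0\leq-\int_DW\langle\nabla v,\nabla\varphi\rangle_q\,d\mu
    =-\int_DW|\nabla\varphi|_q^2\,d\mu .
  \end{equation*}
  It follows that $\varphi=0$, so that $v\leq\max_{\partial D}v$. In
  terms of the angles,
  \begin{equation*}
    \min_{\partial D}\theta_-\leq\theta_-<\theta_+\leq
    \max_{\partial D}\theta_+\qquad\text{on } D .
  \end{equation*}
  By (\ref{eq:boundary}) and (\ref{eq:criterion}) we have $X>0$ on $D$,
  and taking tangents gives (\ref{eq:omega}).

  (ii) Suppose that $Z$ is a compact component of the closed set
  $E=\{X\leq0\}$. In a locally compact Hausdorff space every compact
  component is contained in a compact open set. So there is a compact
  set $Z'$ with $Z\subset Z'\subset E$ such that $E\setminus Z'$ is
  closed. Choose a smooth function with compact support in $Q$ which
  equals $1$ on $Z'$ and $0$ on $E\setminus Z'$, and choose a regular
  value in $(0,1)$. The corresponding superlevel set is a compact
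  surface whose boundary is disjoint from $E$. Since $Q$ is a plane, the
  component of this surface which contains $Z$ lies in the disc bounded
  by one of its boundary circles. This contradicts (i).
\end{proof}

\subsection{The axis, the horizons and infinity}

We now check that the boundary condition of Theorem \ref{thm:local}
follows from the regularity of the metric. The energy condition plays no
role in this subsection.

\begin{lem}[The rotations are spacelike near the boundary]
  \label{lem:boundary}
  For an isolated rotating system, $X/\rho^2$ has a positive lower bound
  near each point of the axis, near each horizon, and near infinity.
  Consequently $\{X\leq0\}$ is a compact subset of $Q$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:boundary})]
  We have $X/\rho^2=g(e,e)$, where $e=\rho^{-1}\partial_\phi$ is a
  Euclidean unit vector orthogonal to the axis. Near infinity the claim
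  follows from (H2). Near a horizon we use the coordinates of (H3). This
  changes neither $\rho$ nor the vector fields $\partial_t$ and
  $\partial_\phi$.

  Let $p$ be a point of the axis, possibly on a horizon. The rotations
  act by isometries on the tangent space at $p$. They fix $\partial_t$
  and $\partial_z$ and rotate the remaining coordinate plane $P$. Hence
  $P$ is $g$-orthogonal to $\partial_t$ and $\partial_z$, and $g|_P$ is
  a multiple $\nu$ of the Euclidean metric. Since $g$ is Lorentzian,
  $\nu>0$. By continuity $g(e,e)\geq\nu/2$ near $p$.

  At a point of a horizon off the axis, $e$ is tangent to a null
  hypersurface and is not proportional to its normal
  $\partial_t+\Omega_j\partial_\phi$. So it is spacelike there, and
  therefore nearby. Since $\partial B_j$ is compact, the bound is
  uniform near each horizon.

  Thus $\{X\leq0\}$ is bounded, it is closed in $Q$, and it accumulates
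  neither at the axis nor at a horizon.
\end{proof}

\begin{lem}[Estimates near a horizon]
  \label{lem:horizon}
  There is a constant $C$ such that, for small $r>0$,
  \begin{equation*}
    g^{-1}(dt,dt)\leq-\frac1{Cr},\qquad g^{-1}(dt,dr)=0,\qquad
    g^{-1}(dr,dr)\leq Cr .
  \end{equation*}
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:horizon})]
  The second relation follows from (H1). The function $g^{-1}(dr,dr)$ is
  Lipschitz up to $r=0$, where it vanishes because the horizon is null.
  This gives the third relation.

  Put $\zeta=\partial_t+\Omega_j\partial_\phi$. On the horizon
  $g(\zeta,\zeta)=g(\zeta,e)=0$. In the coordinates of (H3), $g$ and
  $\zeta$ are Lipschitz, and $e$ is constant along the rays from the
  center of $B_j$. Hence $g(\zeta,\zeta)$ and $g(\zeta,e)$ are $O(r)$,
  uniformly up to the axis. The Gram determinant of
  $(\zeta,\partial_\phi)$ equals $\det G=-W^2$. So Lemma
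  \ref{lem:boundary} gives, off the axis,
  \begin{equation*}
    0<\frac{W^2}{X}=-g(\zeta,\zeta)+\frac{g(\zeta,e)^2}{g(e,e)}\leq Cr .
  \end{equation*}
  Since $g^{-1}(dt,dt)=-X/W^2$, the first relation holds off the axis.
  It extends to the axis by continuity.
\end{proof}

\subsection{Global hyperbolicity}

Causal curves are understood to be locally Lipschitz, with a causal and
consistently oriented tangent almost everywhere.

\begin{proof}[Proof (of Theorem \ref{thm:main})]
  \quad

  \medskip\noindent
  \textbf{Step 1.} \emph{$X>0$ on $Q$.}

  By Lemma \ref{lem:boundary} the set $\{X\leq0\}$ is compact. As $Q$ is
  diffeomorphic to a plane, this set lies in the interior of a closed
  disc $D\subset Q$. By Theorem \ref{thm:local} (i) it is empty.

  \medskip\noindent
  \textbf{Step 2.} \emph{$dt$ is timelike.}

  Off the axis $g^{-1}(dt,dt)=-X/W^2<0$. On the axis $g_{tz}=0$ by (H1),
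  and $g_{zz}\geq0$ because $q$ is Riemannian. By the proof of Lemma
  \ref{lem:boundary}, the matrix of $g$ is there
  $\operatorname{diag}(g_{tt},\nu,\nu,g_{zz})$ with $\nu>0$. The
  signature forces $g_{tt}<0$, so $dt$ is timelike on the axis too.

  \medskip\noindent
  \textbf{Step 3.} \emph{The level sets of $t$ are Cauchy surfaces.}

  By Step 2, an inextendible causal curve can be written as $(t,x(t))$
  with $t_-<t<t_+$. The speed $|\dot x|$ is bounded by a fixed constant
  on each compact subset of $\Sigma$ and, by (H2), near infinity. Near a
  horizon, Lemma \ref{lem:horizon} shows that the covectors
  $2C\,dt+s\,r^{-1}dr$ are timelike for all $|s|\leq1$. By continuity in
  $s$ they have the same time orientation as $dt$. Evaluating them on
  the tangent of the curve for $s=\pm1$, we get
  \begin{equation*}
    \left|\frac{d}{dt}\log r\right|\leq2C .
  \end{equation*}
  Suppose that $t_+<\infty$. Then the curve approaches neither infinity
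  nor a horizon as $t\to t_+$. So $x(t)$ stays in a compact subset of
  $\Sigma$ and has bounded speed. It therefore has a limit in $\Sigma$,
  which contradicts the inextendibility. Hence $t_+=\infty$, and in the
  same way $t_-=-\infty$.
\end{proof}

\begin{rem}[The role of circularity]
  \label{rem:example}
  The reflection in (H1) cannot be omitted, even under the dominant
  energy condition. This follows from Nardmann's device \cite{Na} of
  making a nonintegrable spacelike distribution dominate the curvature.
  Take $f\in C_0^\infty(\{\rho>0\})$ with
  $\partial_\rho f(\sqrt2,0)\neq0$, and put
  \begin{equation*}
    g=-(dt+cA)^2+|dx|^2,\qquad
    A=\frac{\rho^2\,d\phi}{(1+|x|^2)^{3/2}}+f(\rho,z)\,dz .
  \end{equation*}
  The field $B=\curl A$ has the orthonormal components
  \begin{equation*}
    B_\rho=\frac{3\rho z}{(1+|x|^2)^{5/2}},\qquad
    B_\phi=-\partial_\rho f,\qquad
    B_z=\frac{2+2z^2-\rho^2}{(1+|x|^2)^{5/2}} ,
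  \end{equation*}
  so it vanishes nowhere. For large $|x|$ we have
  $|B|\geq\frac12|x|^{-3}$ and $|\curl B|=15\rho(1+|x|^2)^{-7/2}$. Thus
  $|\curl B|/|B|^2$ is bounded on $\R^3$. In the frame $e_0=\partial_t$,
  $e_i=\partial_i-cA_i\partial_t$, the Kaluza--Klein formulas give
  \begin{equation*}
    8\pi T_{00}=\frac34c^2|B|^2,\quad
    8\pi|T_{0i}|=\frac c2|(\curl B)_i|,\quad
    8\pi T_{ij}=\frac{c^2}4\left(|B|^2\delta_{ij}-2B_iB_j\right).
  \end{equation*}
  For unit vectors $u,w$ orthogonal to $e_0$ we get
  $8\pi T(e_0+u,e_0+w)\geq\frac12c^2|B|^2-c|\curl B|$. For large $c$ the
  dominant energy condition therefore holds and $g\in\mathcal S$, while
  $X<0$ somewhere. So Theorem \ref{thm:main} cannot be obtained from
  energy conditions, completeness and asymptotic flatness alone.
\end{rem}

\section{Stationary Fields without Axial Symmetry}
\label{sec:general}

In this section $g\in\mathcal S$ is a metric without closed timelike
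curves. We orient time so that $\partial_t$ is future directed for large
$|x|$. As usual, $p\ll p'$ means that a future directed timelike curve
leads from $p$ to $p'$.

\subsection{Strategy}

The proof of Theorem \ref{thm:general} has three parts:
\begin{enumerate}
\item The coordinate $t$ can decrease only by a bounded amount along a
  future directed causal curve.
\item The energy condition excludes causal curves which remain in a
  compact set forever.
\item Closed causal curves of nearby metrics would converge to such a
  curve.
\end{enumerate}

Fix $R$ so large that in the region $|x|\geq R$ the field $\partial_t$
is timelike and all future directed causal vectors satisfy
\begin{equation}
  \label{eq:far}
  \dot t>0,\qquad \dot t\geq\frac12|\dot x| .
\end{equation}
By (H2) we can arrange that this holds also for all metrics in a uniform
neighborhood of $g$.

\subsection{An a priori estimate for causal curves}

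\begin{lem}[Bounded loss of time]
  \label{lem:loss}
  There is a constant $C_0$ such that every future directed causal curve
  from $(t_1,x_1)$ to $(t_2,x_2)$ satisfies
  \begin{equation}
    \label{eq:loss}
    t_2-t_1\geq\frac12\big||x_2|-|x_1|\big|-C_0 .
  \end{equation}
  In particular, $J^+(K)\cap J^-(K)$ is bounded for every compact set
  $K\subset\R^4$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:loss})]
  Fix $x_0$ with $|x_0|>R$. Any two points of $\{|x|\geq R\}$ are joined
  by the projection of a timelike curve. So by (S2), for each $x$ there
  is a number $L$ with
  \begin{equation*}
    (-L,x_0)\ll(0,x)\ll(L,x_0).
  \end{equation*}
  This relation is open in $x$ and persists when $L$ is increased. Hence
  one $L$ serves for all $|x|\leq R$.

  If $|x_1|,|x_2|\leq R$, then stationarity gives
  $(t_1-L,x_0)\ll(t_2+L,x_0)$. The line $\R\times\{x_0\}$ is timelike
  and there are no closed timelike curves, so $t_2-t_1>-2L$.

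  If the curve avoids $\{|x|\leq R\}$, then (\ref{eq:loss}) follows from
  (\ref{eq:far}). Otherwise we cut the curve at its first and its last
  point in this set, and obtain
  \begin{equation*}
    t_2-t_1\geq\frac12\max(|x_1|-R,0)+\frac12\max(|x_2|-R,0)-2L .
  \end{equation*}
  This proves (\ref{eq:loss}) with $C_0=2L+R$. For the last statement we
  apply (\ref{eq:loss}) to a curve from $K$ to $(t,x)$ and to a curve
  from $(t,x)$ to $K$. We get $|t|+\frac12|x|\leq C(K)$.
\end{proof}

\subsection{Absence of imprisoned curves}

We use the admissible curves of Definition \ref{def:admissible}. These
are the causal curves, with a normalization of the parameter which is
preserved under limits.

\begin{lem}[No imprisonment]
  \label{lem:prison}
  No admissible curve $\gamma:[0,\infty)\to\R^4$ is bounded.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:prison})]
  Suppose that such a curve lies in a compact set $K$. By Lemma
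  \ref{lem:limit}, a sequence of its shifts converges to an admissible
  curve $\R\to K$. By the same lemma, the set of all admissible curves
  $\R\to K$ is compact for locally uniform convergence. The shift of the
  parameter by $1$ maps this set continuously into itself. By Birkhoff's
  recurrence theorem there are an admissible curve $\gamma:\R\to K$ and
  numbers $s_n\to\infty$ such that $\gamma(\cdot+s_n)\to\gamma$.

  This curve is achronal. For if $\gamma(s)\ll\gamma(s')$, then for
  large $n$ we have $\gamma(s+s_n)\ll\gamma(s')$ and $s+s_n>s'$.
  Following $\gamma$ from $s'$ to $s+s_n$ we would get
  $\gamma(s')\ll\gamma(s')$, which is excluded. Hence $\gamma$ is, up to
  its parametrization, a null line.

  By (\ref{eq:nec}), (S1) and Theorem \ref{thm:galloway}, there is a
  smooth connected null hypersurface $S$, closed and without boundary,
  such that
  \begin{equation*}
    S\subset\partial I^+(\gamma)\cap\partial I^-(\gamma).
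  \end{equation*}
  By (\ref{eq:loss}), $t\geq\frac12|x|-C(K)$ on the closure of
  $I^+(\gamma)$, and $t\leq-\frac12|x|+C(K)$ on the closure of
  $I^-(\gamma)$. So $S$ is compact. By the Jordan--Brouwer theorem it
  bounds a bounded open set $U\subset\R^4$.

  Timelike vectors are transversal to a null hypersurface. Since $S$ and
  the future cones are connected, the future directed timelike vectors
  along $S$ either all point into $U$ or all point out of $U$. In the
  first case no future directed timelike curve leaves $U$, and in the
  second case no past directed one does. Both cases contradict (S2).
\end{proof}

\subsection{Global hyperbolicity and its stability}

\begin{proof}[Proof (of Theorem \ref{thm:general})]
  (i) A closed causal curve, traversed periodically by Euclidean arc
  length, would contradict Lemma \ref{lem:prison}. So $g$ is causal.

  Fix two points $p$ and $p'$. By Lemma \ref{lem:loss}, all causal
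  curves from $p$ to $p'$ lie in one compact set. Their Euclidean
  lengths are bounded, since otherwise Lemma \ref{lem:limit} would
  produce a bounded admissible curve on $[0,\infty)$. Hence, again by
  Lemma \ref{lem:limit}, every sequence of such curves has a subsequence
  which converges to a causal curve from $p$ to $p'$. It follows that
  $J^+(p)\cap J^-(p')$ is compact. A causal spacetime with this property
  is globally hyperbolic \cite{BS}.

  (ii) A closed timelike curve remains timelike under a uniformly small
  change of the metric. So the metrics in $\mathcal S$ without closed
  timelike curves form a closed set. By (i) these are exactly the
  globally hyperbolic ones.

  Suppose that this set is not open at $g$. Then there are metrics
  $g_n\to g$ with closed timelike curves $\gamma_n$. We parametrize
  $\gamma_n$ periodically by Euclidean arc length, starting at a point
  where $t$ is maximal. After a translation in time,
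  \begin{equation*}
    t(\gamma_n(s))\leq t(\gamma_n(0))=0\qquad\text{for all } s .
  \end{equation*}
  By (\ref{eq:far}), for large $n$ the point $\gamma_n(0)$ lies in
  $\{|x|\leq R\}$. By Lemma \ref{lem:limit}, a subsequence converges to
  an admissible curve $\gamma:[0,\infty)\to\R^4$ for $g$, with
  $t(\gamma(s))\leq t(\gamma(0))=0$. Inequality (\ref{eq:loss}) now
  shows that $\gamma$ is bounded, which contradicts Lemma
  \ref{lem:prison}.

  The last assertion of the theorem follows from (ii) and Theorem
  \ref{thm:main}.
\end{proof}

\appendix
\section*{Appendix}

\section{Some Tools from Causality Theory}
\label{sec:appendix}

We use the following standard facts for smooth metrics; see \cite{Mi19}.
The relation $\ll$ is open. A timelike curve followed or preceded by a
causal curve can be replaced by a timelike curve with the same end
points. An achronal causal curve is a reparametrized null geodesic. An
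inextendible achronal null geodesic is called a \emph{null line}.

\subsection{Limit curves}

Let $g\in\mathcal S$. Choose a smooth one-form $\omega$ which does not
depend on $t$, equals $dt$ for large $|x|$, and is positive on future
directed causal vectors. By compactness and (H2) there is $c_0>0$ such
that $\omega(v)\geq c_0|v|$ for all future directed causal vectors $v$
of $g$, and of all metrics in a uniform neighborhood of $g$. We consider
only metrics in this neighborhood.

\begin{defn}[Admissible curves]
  \label{def:admissible}
  A Lipschitz curve $\gamma$ in $\R^4$ is admissible for a metric if,
  almost everywhere, $\dot\gamma$ is future directed and causal,
  $|\dot\gamma|\leq1$ and $\omega(\dot\gamma)\geq c_0$.
\end{defn}

Every future directed causal curve becomes admissible when it is
parametrized by Euclidean arc length. An admissible curve defined on
$\R$ has no end point. Indeed, near any point $p$ the linear function
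with differential $\omega_p$ increases along it at a rate of at least
$c_0/2$. The next lemma is a form of the usual limit curve theorem.

\begin{lem}[Limit curves]
  \label{lem:limit}
  Let $g_n\to g$ uniformly, and let $\gamma_n$ be admissible for $g_n$
  on an interval $I_n\ni0$. Suppose that the points $\gamma_n(0)$ are
  bounded and that the intervals $I_n$ converge to an interval $I$. Then
  a subsequence converges locally uniformly to a curve on $I$ which is
  admissible for $g$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:limit})]
  Extend each $\gamma_n$ by constants outside $I_n$. By the
  Arzel\`a--Ascoli theorem a subsequence converges to a Lipschitz curve
  $\gamma$. Let $s$ be an interior point of $I$ at which $\gamma$ is
  differentiable. Let $V$ be the set of the velocities which Definition
  \ref{def:admissible} allows for $g$ at $\gamma(s)$. This set is
  compact and convex.

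  Given $\delta>0$, the vectors $\dot\gamma_n(s')$ lie in the closed
  $\delta$-neighborhood of $V$ for large $n$ and almost all $s'$ near
  $s$. By convexity so do the difference quotients of $\gamma_n$ near
  $s$, and hence those of $\gamma$. Letting $\delta\to0$ we get
  $\dot\gamma(s)\in V$.
\end{proof}

\subsection{Null lines}

The following result is Theorem IV.1 of \cite{Ga}, together with the
description of the hypersurface given in its proof.

\begin{thm}[Null splitting theorem, Galloway]
  \label{thm:galloway}
  Let a smooth spacetime be null geodesically complete and satisfy
  (\ref{eq:nec}), and let $\gamma$ be a null line. Then the connected
  components of $\partial I^+(\gamma)$ and $\partial I^-(\gamma)$ which
  contain $\gamma$ coincide. They form a smooth, closed, achronal and
  totally geodesic null hypersurface.
\end{thm}

\begin{rem}
  The line in Lemma \ref{lem:prison} need not be a closed set. What is
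  used in \cite{Ga} is that the generators of $\partial I^+(\gamma)$ are
  past inextendible and those of $\partial I^-(\gamma)$ are future
  inextendible. In our case this is immediate. A generator could only
  end on the closure of $\gamma$, which lies in both boundaries. By
  Lemma \ref{lem:limit} this closure is a union of inextendible causal
  curves, and along one of them the generator continues.
\end{rem}

\end{document}
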